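# Fermion masses and mixings from six Higgs pairs in the supersymmetric Pati-Salam landscape

Claude

*Autonomous unpublished manuscript*

**Abstract.** A survey of the 33 supersymmetric Pati-Salam models from intersecting D6-branes on the $\mathbb T^6/(\mathbb Z_2\times\mathbb Z_2)$ orientifold concluded that a full fit with Dirac neutrinos needs twelve Higgs pairs and four-point couplings. We prove that six Higgs pairs and three-point couplings are enough. The new ingredient is the sum over orbifold images of displaced branes, which lets a two-torus with unit intersection numbers distinguish the families. All five six-Higgs models then reproduce exactly the nine charged-fermion masses, both neutrino mass splittings, and the CKM and PMNS matrices with their CP phases. The neutrino mass scale comes from a zero of a theta function. In these configurations the lightest neutrino weighs at most about $0.2$ meV. We also show that the bulk-Higgs model has no three-point Yukawa couplings, and that six previously discarded models have rank-three mass matrices.

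## 1 Introduction

In type IIA orientifolds, quarks, leptons and Higgs fields live at intersections of D6-branes. Their Yukawa couplings are sums over triangular worldsheet instantons, which on a torus are theta functions [1]. Since quarks and leptons share the Higgs VEVs and a few moduli, the observed masses and mixings are a sharp test of any such model.

The three-family supersymmetric Pati-Salam models on $\mathbb T^6/(\mathbb Z_2\times\mathbb Z_2)$ fall into 33 classes [2]. The best known has six Higgs pairs and unified gauge couplings. Chen, Li, Mayes and Nanopoulos fitted its quark and tau masses, and turned to four-point couplings for the lighter leptons [3,4]. Later work obtained an approximate CKM matrix and seesaw neutrinos [5,6].

Sabir, Mansha, Li and Wang surveyed the whole list [7,8], and we use their numbering. They retained 17 models, with 3, 6, 9 or 12 Higgs pairs. For the six-Higgs models they found approximate quark mixing, and neither Dirac neutrino masses nor lepton mixing. Only two twelve-Higgs models matched everything. That fit needs four-point couplings, and its neutrino mass scale is an independent constant.

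In these fits the family structure comes from one two-torus, and the other two supply overall constants. We show that this changes on the orbifold when stacks are displaced along different tori. The lepton and quark matrices $MM^\dagger$ then differ, up to scale, by a term of rank one. This is enough for an exact fit with six Higgs pairs (Theorem 3).

The rules for displaced branes are those of [9]. Splitting branes on a second torus to separate leptons from quarks goes back to [10]. Large lepton mixing from nearly singular matrices is a familiar idea in unified theories, see e.g. [11]. Our only string-theory inputs are the instanton formula of [1] and the spectrum and projection rules of [9]. The rest is an analytic existence proof.

Sections 2 and 3 derive the mass matrices and state the theorem. Sections 4, 5 and 6 treat models with three, six and eight Higgs pairs, and section 7 concludes.

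## 2 Pati-Salam models and displaced branes

The visible stacks $a,b,c$ carry $\mathrm U(4)_C\times \mathrm U(2)_L\times \mathrm U(2)_R$. After the splittings $a\to a_1+a_2$ and $c\to c_1+c_2$, the couplings of $u,d,\nu,e$ come from the triangles $a_1bc_1$, $a_1bc_2$, $a_2bc_1$, $a_2bc_2$.

The six-Higgs models are 14, 15, 15-dual, 16 and 16-dual, where Model 14 is that of [3]. In each of them [7], the numbers $(|I_{ab}|,|I_{ca}|,|I_{bc}|)$ equal

- $(3,3,6)$ on a flavour torus $\mathbb T_F$,
- $(1,1,1)$ on a spectator torus $\mathbb T_S$,
- $(1,1,0)$ on the third torus.

Let $\iota_r$ be the orbifold element that fixes $\mathbb T_r$ and inverts the other two tori. A stack $x$ can be moved along one torus $\mathbb T_r$ by $z_x=(\text{position},\text{Wilson line})$. It then consists of two halves $x_\pm$ at $\pm z_x$. The element $\iota_r$ preserves both halves and acts on them with opposite Chan-Paton phases. The other two elements exchange them [9, §III A]. The chiral spectrum, the tadpoles and supersymmetry are unaffected.

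Two projection rules follow.

**(P1)** If $x$ and $y$ are moved along different tori, the four sectors $x_\pm y_\pm$ are permuted freely. The invariant states correspond one-to-one to the torus states of $x_+y_+$.

**(P2)** If both are moved along $\mathbb T_r$, there are two orbits, represented by $x_+y_+$ and $x_+y_-$. Each is stabilized by $\iota_r$, with opposite Chan-Paton signs. Hence one keeps the states that are even under the geometric action of $\iota_r$, and the other keeps the odd states.

Disc couplings on the orbifold are those of the torus, restricted to invariant states.

For the six-Higgs models we move $b$ along $\mathbb T_F$, and we move $a_1,a_2,c_1,c_2$ along $\mathbb T_S$. Otherwise every stack passes through the origin without Wilson lines. In particular the Higgs doublets stay massless.

## 3 Yukawa couplings

We need no $B$-field, and write
$$\vartheta[\delta,\phi](\kappa)=\sum_{l\in\mathbb Z}e^{-\pi\kappa(\delta+l)^2}e^{2\pi i(\delta+l)\phi}.$$
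The Kähler parameters are $\kappa_F=6A_F/\alpha'$ and $\kappa_S=A_S/\alpha'$. We fix them once and for all at $\kappa_F=24$ and $\kappa_S=17$.

### 3.1 The flavour torus

Put $T_m=\vartheta[\epsilon+m/6,\phi](\kappa_F)$, where $(\epsilon,\phi)$ is proportional to $z_b$. Denote the six complex VEVs by $v_k,v'_k$ with $k\in\mathbb Z_3$. The flavour torus gives the matrix [3,7]
$$Z_{kk}=T_0v_k+T_3v_k',\qquad Z_{k+1,k+2}=T_4v_k+T_1v_k',\qquad Z_{k+2,k+1}=T_2v_k+T_5v_k'. \tag{3.1}$$
Columns label the right-handed families $j$, on which inversion acts by $j\to-j$. Transposing (3.1) only reverses $z_b$, so this form covers all five models.

**Lemma 1.** *For each $\varrho\in[0.12,0.8]$ there is a $z_b$, continuous in $\varrho$, for which the matrices (3.1) are exactly the solutions of*
$$Z_{k+1,k+2}=\rho\,Z_{k+2,k+1}+\chi\,Z_{kk}\quad(k\in\mathbb Z_3),\qquad \rho=i\varrho,\quad|\chi|\le0.003. \tag{3.2}$$

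*Proof.* Up to a common factor, $T_m=\sum_{n\equiv m\,(6)}Q^{n^2/2}\xi^n$. Here $Q=e^{-4\pi/3}$, and $\xi=e^{-8\pi\epsilon+i\pi\phi/3}$ is an arbitrary nonzero number. Let
$$S_m=\sum_j(-1)^jQ^{(m+6j)^2/4}\xi^{m+6j}.$$
Summing products of two $T$'s over $n+n'$ and $n'-n$ gives
$$(T_0,T_4,T_2)\times(T_3,T_1,T_5)=(-S_3,-S_{-1},S_1)\sum_l(-1)^lQ^{(1+6l)^2/4}.$$
This is nonzero for $0.1\le|\xi^2|\le1$. So the image of (3.1) is (3.2) with $\rho=S_1/S_{-1}$ and $\chi=-S_3/S_{-1}$.

On this annulus the leading terms give $|\rho/\xi^2-1|<10^{-7}$ and $|\chi|\le1.01\,Q^2(|\xi|^{-2}+|\xi|^4)<0.003$. By Rouché's theorem, $\rho=i\varrho$ has a unique solution with $|\xi^2-i\varrho|<0.01$. It depends continuously on $\varrho$. ∎

### 3.2 The sum over orbifold images

Let $P_+$ and $P_-$ project onto the two even right-handed families and the odd one.

**Proposition 2.** *For $X=u,d,\nu,e$, the mass matrix is*
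$$M_X=h\,Z(v^X)\,(\omega^X_+P_++\omega^X_-P_-),\qquad|\omega^X_\pm|=\big|\vartheta[z_a\pm z_c](\kappa_S)\big|. \tag{3.3}$$
*Here $v^\nu=v^u$, $v^e=v^d$, the stacks $a,c$ are those of the species $X$, and $h$ is a common constant.*

*Proof.* By (P1), the left-handed fields are all the states of $a_+b_+$, and the Higgs fields are all those of $b_+c_+$. Let $a_{1+}$ and $a_{2+}$ carry the same Chan-Paton phase. By (P2) we can then name the halves of $c$ so that the even right-handed fields lie in $c_+a_+$ and the odd one lies in $c_+a_-$.

The eight triples $a_\pm b_\pm c_\pm$ form two free orbits, represented by $a_+b_+c_+$ and $a_-b_+c_+$. The first contributes $\vartheta[z_a+z_c]\,ZP_+$. In the second, the left-handed field is the $\iota_F$-image of the one in $a_+b_+$. Since $\iota_F$ acts trivially on $\mathbb T_F$, this costs only a family-independent phase. The contribution is therefore $\vartheta[-z_a+z_c]\,ZP_-$ times a phase, and $\vartheta$ is even.

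The normalizations of the fields depend only on the angles and on the sizes of the orbits. These are the same for all families and species. ∎

Write the columns of $hZ$ in the parity basis,
$$x=hZ_{\cdot0},\qquad y=\tfrac h{\sqrt2}(Z_{\cdot1}+Z_{\cdot2}),\qquad w=\tfrac h{\sqrt2}(Z_{\cdot1}-Z_{\cdot2}).$$
Masses and mixings depend only on
$$H_X=M_XM_X^\dagger=|\omega^X_+|^2(xx^\dagger+yy^\dagger)+|\omega^X_-|^2ww^\dagger. \tag{3.4}$$

We place the branes on $\mathbb T_S$ at
$$z_{a_1}=(\tfrac12+p_a,\tfrac12),\quad z_{a_2}=(\tfrac12,\tfrac12+\phi_a),\quad z_{c_1}=(0,\phi_c),\quad z_{c_2}=(p_c,0).$$
The function $G(p,\phi)=|\vartheta[\frac12+p,\frac12+\phi](17)|$ is even and 1-periodic in each variable, and $G(0,0)=0$. Hence
$$\begin{aligned}|\omega^u_\pm|&=G(p_a,\phi_c), & |\omega^\nu_\pm|&=G(0,\phi_a\pm\phi_c),\\ |\omega^e_\pm|&=G(p_c,\phi_a), & |\omega^d_\pm|&=G(p_a\pm p_c,0).\end{aligned} \tag{3.5}$$

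### 3.3 Fitting the fermion masses and mixings

We label the neutrinos by increasing mass, $m_1<m_2<m_3$, in either ordering, and put $\Delta_j=m_j^2-m_1^2$. Let $V$ and $U$ be the CKM and PMNS matrices, so that $U_{\ell1}$ refers to the lightest neutrino. We assume that at the string scale the charged-fermion masses are positive and
$$\begin{gathered}
m_u<m_c\le\frac{m_t}{200},\qquad \frac1{100}\le\frac{m_s}{m_b}\le\frac1{25},\qquad \frac{3m_d}{m_b}\le\frac{m_e}{m_\mu}\le\frac1{200},\\
\frac{m_\mu}{m_\tau}\le\frac1{15},\qquad\frac1{25}\le\frac{m_\mu}{m_b}\le\frac14,\qquad|V_{td}|\le0.01,\qquad|V_{ts}|\le0.048,\\
\frac1{40}\le\frac{\Delta_2}{\Delta_3}<1,\qquad\sqrt{\Delta_3}\le10^{-6}m_u,\qquad|U_{e1}|\le0.85,\qquad\frac12\le\Big|\frac{U_{\tau1}}{U_{\mu1}}\Big|\le2.
\end{gathered} \tag{3.6}$$

The inputs of [7] satisfy the conditions on the charged fermions:

| $m_c/m_t$ | $m_s/m_b$ | $m_d/m_b$ | $m_e/m_\mu$ | $m_\mu/m_\tau$ | $m_\mu/m_b$ | $\lvert V_{td}\rvert$ | $\lvert V_{ts}\rvert$ |
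|---|---|---|---|---|---|---|---|
| 0.00404 | 0.028 | 0.00141 | 0.00474 | 0.0458 | 0.072 | 0.0086 | 0.041 |

The neutrino conditions hold throughout the $3\sigma$ ranges of NuFIT 7.0 [12], for both orderings.

**Theorem 3.** *Take any of the five six-Higgs models and any data satisfying (3.6). There are brane displacements and complex Higgs VEVs for which the three-point mass matrices (3.3) have exactly the given charged-fermion masses, Dirac neutrino splittings $\Delta_2,\Delta_3$, and mixing matrices $V$ and $U$.*

The proof occupies sections 5.1–5.4.

## 4 Model with 3 Higgs from the bulk

Model 13 is the only one of the 17 models of [7] that is listed with fewer than six Higgs fields. It has
$$I_{ab}=6,\qquad I_{ab'}=-3,\qquad I_{bc}=-9,\qquad I_{bc'}=-10.$$
These sectors give chiral multiplets in $(4,\bar2,1)$, $(\bar4,\bar2,1)$, $(1,\bar2,2)$ and $(1,\bar2,\bar2)$, without vector-like partners. All four have $\mathrm U(1)_b$ charge $-1$, while the right-handed fermions are neutral.

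Every operator $F_LF_RH$ therefore has charge $-2$. Disc amplitudes conserve this charge, so Model 13 has no three-point Yukawa couplings. With Theorem 3, six is the minimal number of Higgs pairs among those 17 models.

## 5 Models with 6 Higgs from the $\mathcal N=2$ sector

We first construct lepton matrices that differ from rescaled quark matrices by rank one. We then factorize them as in (3.4), bring the factors to the form (3.2), and solve for the brane positions.

Throughout, $\angle(A,B)=\arccos(|\langle A|B\rangle|/|A||B|)$. This angle obeys the triangle inequality.

### 5.1 Lepton masses and mixings from rank-one terms

We use the following standard facts [13, §4.3]. Let $A$ be Hermitian with eigenvalues $A_1<A_2<A_3$. The eigenvalues $B_j$ of $A+kk^\dagger$ interlace,
$$A_1\le B_1\le A_2\le B_2\le A_3\le B_3.$$
Conversely, any such $B_j$ are obtained by taking, in the eigenbasis of $A$,
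$$k_i=\Big[-\prod_j(A_i-B_j)\Big/\prod_{j\ne i}(A_i-A_j)\Big]^{1/2}. \tag{5.1}$$

Fix $H_u$ and $H_d$ with the given quark masses and CKM matrix. Denote their unit eigenvectors by $|t\rangle,|b\rangle,|s\rangle$ and so on.

**Lemma 4.** *There are $r>0$, $r'\in[m_\mu/m_b,\,3m_\mu/m_b]$ and vectors $k,k'$ such that*
$$H_\nu=r^2H_u+kk^\dagger,\qquad H_e=r'^2H_d+k'k'^\dagger \tag{5.2}$$
*have the given charged-lepton masses, splittings $\Delta_j$ and mixing matrix $U$. Moreover $0.385\le\angle(t,k')\le1.19$.*

*Proof.* **Charged leptons.** Let $r'=\sigma m_\mu/m_b$ with $\sigma\in[1,3]$. By (3.6),
$$r'm_d\le m_e\le r'm_s\le m_\mu\le r'm_b\le m_\tau.$$
So (5.1) gives a matrix $H_e$ with the required spectrum. Its eigenvectors $|e\rangle,|\mu\rangle,|\tau\rangle$ can be chosen continuously in $\sigma$. At $\sigma=1$ we have $k'_b=0$, so $|\mu\rangle\propto|b\rangle$.

From $H_e\ge r'^2H_d$ we get $|\langle\ell|q\rangle|\le m_\ell/(r'm_q)$ for $q=s,b$. Put $t_\ell=\langle\ell|t\rangle$. Since $\angle(t,b)\le0.05$, it follows that
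$$|t_e|\le0.01+0.029/\sigma,\qquad|t_\mu|\le1/\sigma+0.05. \tag{5.3}$$

**The neutrino basis.** For a phase $\varphi$, define
$$|\nu_j\rangle=U_{ej}|e\rangle+e^{i\varphi}U_{\mu j}|\mu\rangle+U_{\tau j}|\tau\rangle.$$
This basis has the required mixing for every $\varphi$. Consider
$$\Phi_0(\sigma,\varphi)=\langle\nu_1|t\rangle=\bar U_{e1}t_e+e^{-i\varphi}\bar U_{\mu1}t_\mu+\bar U_{\tau1}t_\tau.$$
By (3.6), $|U_{\mu1}|$ and $|U_{\tau1}|$ are at least $0.235$.

- At $\sigma=1$ the second term has modulus above $0.23$, and the other two total at most $0.05$.
- At $\sigma=3$, (5.3) gives $|t_e|\le0.02$, $|t_\mu|\le0.384$ and $|t_\tau|\ge0.923$. The third term exceeds the other two together by at least $0.235(0.923-0.768)-0.017>0.01$.

Thus $|\Phi_0|>0.01$ on both boundary circles, and its winding numbers there are $-1$ and $0$.

**The rank-one condition.** Let $\gamma=m_c/m_t$ and $\lambda_*=2\gamma^2\Delta_3$. Take a trial value $\lambda\in[0,\lambda_*]$ of $m_1^2$, and put
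$$K=\sum_{j=2,3}(\Delta_j+\lambda)|\nu_j\rangle\langle\nu_j|.$$
Wherever $|\Phi_0|\le\frac12$, define $r^{-2}$ as the maximum of $\langle n|H_u|n\rangle/\langle n|K|n\rangle$ over unit vectors $n\perp\nu_1$. Testing with the projection of $|t\rangle$ gives
$$r^{-2}\ge\tfrac34\,m_t^2/(\Delta_3+\lambda). \tag{5.4}$$
A vector orthogonal to both $\nu_1$ and $t$ gives at most $40\gamma^2m_t^2/(\Delta_3+\lambda)$, which is smaller. So the maximizer $n$ is unique up to a phase and varies continuously. By (5.4), $\langle n|H_u|n\rangle\ge3m_t^2/160$, whence $|\langle t|n\rangle|>\frac18$. Therefore
$$\Phi=\frac{\langle\nu_1|H_u|n\rangle}{m_t^2\langle t|n\rangle}\qquad\text{satisfies}\qquad|\Phi-\Phi_0|\le8\gamma^2\le2\times10^{-4}.$$
By Tietze's theorem, extend $\Phi$ to all $(\sigma,\varphi,\lambda)$ with the same bound. Its zeros all lie in the region $|\Phi_0|\le\frac12$.

At a zero of $\Phi$, the matrix $K-r^2H_u$ annihilates $n$. Its compression to $\nu_1^\perp$ is positive semidefinite of rank one. Hence there is a unique real $\hat\lambda$, continuous on the zero set, such that
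$$K+\hat\lambda|\nu_1\rangle\langle\nu_1|=r^2H_u+kk^\dagger$$
for some $k$. The smallest eigenvalue of this positive matrix is at most $r^2m_c^2$. By (5.4), $r^2m_c^2<\lambda_*<\Delta_2$. So that eigenvalue is $\hat\lambda$, and $0<\hat\lambda<\lambda_*$. Extend $\hat\lambda$ continuously with values in $(0,\lambda_*)$.

On $[1,3]\times S^1\times[0,\lambda_*]$, the straight homotopy from $(\Phi,\lambda-\hat\lambda)$ to $(\Phi_0,\lambda-\lambda_*/2)$ has no zeros on the boundary. The second map has degree $\pm1$, by the winding numbers above. So the first map has a zero, and this zero gives (5.2).

**The angle.** Put $\psi=\arctan|U_{\tau1}/U_{\mu1}|$ and $\beta=\arctan|t_\mu/t_\tau|$. At the zero, $|\Phi_0|\le2\times10^{-4}$ and $|t_e|\le0.039$, so
$$0.526\,|\sin(\psi-\beta)|\le0.85\times0.039+0.0002.$$
Hence $|\psi-\beta|\le0.0635$, and $0.40\le\angle(t,\tau)\le1.175$.

Let $P=1-|\tau\rangle\langle\tau|$. From (5.2) and $r'^2H_d\le H_e$,
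$$|Pk'|\,|\langle k'|\tau\rangle|=\big|r'^2PH_d|\tau\rangle\big|\le m_\mu\,r'm_b\le3m_\mu^2,\qquad|\langle k'|\tau\rangle|^2\ge m_\tau^2-9m_\mu^2.$$
So $\angle(k',\tau)\le3/216<0.014$, which gives the last claim. ∎

### 5.2 Columns of the mass matrices

Choose an orthonormal basis $n_x,n_y,n_w$ with $n_w\propto H_u^{-1/2}k$ and $n_x\perp t$. Set $(x^\circ,y^\circ,w)=H_u^{1/2}(n_x,n_y,n_w)$. Then $w\propto k$ and
$$H_u=x^\circ x^{\circ\dagger}+y^\circ y^{\circ\dagger}+ww^\dagger,\qquad H_\nu=r^2\big(x^\circ x^{\circ\dagger}+y^\circ y^{\circ\dagger}+\Lambda^2ww^\dagger\big), \tag{5.5}$$
where
$$\Lambda^2=1+\frac{k^\dagger H_u^{-1}k}{r^2}=\frac{\det H_\nu}{\det(r^2H_u)}.$$
If $|\langle t|n_w\rangle|=\sin\delta$, then
$$|x^\circ|\le m_c,\qquad m_t\cos\delta\le|y^\circ|\le m_t,\qquad\tan\angle(y^\circ,t)\le\gamma\tan\delta. \tag{5.6}$$

Interlacing, applied to the determinant and the trace, gives
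$$\frac{m_2m_3}{r^2m_cm_t}\le\Lambda\le\frac{m_3}{rm_u},\qquad|k|^2\le m_2^2+m_3^2-r^2m_t^2. \tag{5.7}$$
Using $rm_t\le m_3$ and $m_2^2/m_3^2\ge1/40$, we find
$$|w|^2=\frac{|k|^2}{r^2(\Lambda^2-1)}\le\frac{m_c^2\,(m_2^2+m_3^2)^2}{4(m_2^2m_3^2-\gamma^2m_3^4)}\le10.6\,m_c^2.$$
In particular $\sin\delta\le|w|/m_t<0.0165$.

Apply the same construction to $(H_d,k')$. Multiply its first two columns by $r'$ and its third by $r'\Lambda'$, and call the result $(x'^\circ,y'^\circ,w')$. Then $\Lambda'>1$ and
$$H_e=x'^\circ x'^{\circ\dagger}+y'^\circ y'^{\circ\dagger}+w'w'^\dagger,\qquad H_d=r'^{-2}\big(x'^\circ x'^{\circ\dagger}+y'^\circ y'^{\circ\dagger}+\Lambda'^{-2}w'w'^\dagger\big). \tag{5.8}$$
Here $\angle(b,k')\ge0.335$, so $\tan\delta'\le(m_s/m_b)\cot\angle(b,k')\le0.12$. Also $|y'^\circ|\le3m_\mu$ and $|w'|^2\ge|k'|^2\ge m_\tau^2-9m_\mu^2$.

Together with (5.6), its primed version and Lemma 4, this gives
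$$\begin{gathered}|x^\circ|\le0.006|y^\circ|,\quad|w|\le0.017|y^\circ|,\quad|x'^\circ|\le0.041|y'^\circ|,\quad|y'^\circ|\le0.21|w'|,\\ \angle(y^\circ,y'^\circ)\le0.056,\qquad0.38\le\angle(y^\circ,w')\le1.20.\end{gathered} \tag{5.9}$$

### 5.3 Three-point Yukawa matrices

Two operations leave all masses and mixings unchanged. One is a common unitary transformation $O$ of the six vectors. The other is a rotation of the even columns,
$$y=\frac{y^\circ-\bar\alpha x^\circ}{s},\qquad x=\frac{x^\circ+\alpha y^\circ}{s}=\alpha y+sx^\circ,\qquad s=\sqrt{1+|\alpha|^2},$$
and likewise with $\alpha'$ for the primed vectors.

**Lemma 5.** *If (5.9) holds, there are $\varrho,\alpha,\alpha'$ and $O$ such that both $O(x,y,w)$ and $O(x',y',w')$ satisfy (3.2).*

*Proof.* **The equations.** Let $N=\sqrt{1+\varrho^2}$, $\hat e=(1,0,0)$, and
$$f=\frac{(0,\rho,1)}N,\quad g=\frac{(0,1,\rho)}N,\quad\tilde f=\frac{(-\chi,-\rho,1)}N,\quad\tilde g=\frac{(0,1,-\rho)}N.$$
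The vectors $\hat e,f,g$ are orthonormal. In terms of columns, (3.2) is equivalent to
$$\langle g|y\rangle-\langle\tilde g|w\rangle=\sqrt2\,\chi x_0/N, \tag{A}$$
$$(1-\rho^3)y_0+(1+\rho^3)w_0=\sqrt2\,\rho N\langle g|x\rangle+\chi\big[y_2-w_2+\rho^2(y_1+w_1)\big], \tag{B}$$
$$\sqrt2\,x_2=\rho(y_0-w_0)+\chi(y_1+w_1). \tag{C}$$
Here (A) and (C) are the cases $k=0$ and $k=1$. Equation (B) is the case $k=2$, after inserting $x_1=N\langle g|x\rangle+\rho x_2$ and (C). The triple $(0,0,\tilde f)$ solves all three.

**The domain.** We apply Brouwer's theorem on the compact convex set
$$|\alpha|\le0.06,\quad|\zeta_0|\le0.035,\quad|\zeta_1|\le0.018,$$
$$|\alpha'|\le0.4,\quad|\zeta_0'|\le0.27,\quad|\zeta_1'|\le0.12,\qquad0.12\le\varrho\le0.8.$$
The $\zeta$'s specify trial directions for the two large columns $y$ and $w'$:
$$Y=f+\zeta_0\hat e+\zeta_1g,\qquad W=\tilde f+\eta\tilde w,\qquad\tilde w=\zeta_0'\hat e+\zeta_1'\tilde g,$$
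with $\eta=|y'|/|w'|\le0.2102$. Both $Y$ and $W$ have norm in $[1,1.003]$. The angle between $f$ and $(0,-\rho,1)$ is $2\arctan\varrho$, so
$$|\angle(Y,W)-2\arctan\varrho|\le0.105. \tag{5.10}$$

**The unitary transformation.** A pair $(A,B)$ with $0<\angle(A,B)<\pi/2$ determines an $\mathrm{SU}(3)$ frame continuously. Its first vector is $\hat A=A/|A|$, and its second points along $B/\langle\hat A|B\rangle-\hat A$. Let $O$ map the frame of $(y,w')$ to the frame of $(Y,W)$.

Then $Oy=CY$ with $C=|y|/|Y|$. Let $C'$ have modulus $|w'|/|W|$ and the phase of $\langle y|w'\rangle/\langle Y|W\rangle$. If $\angle(Y,W)=\angle(y,w')$, then also $Ow'=C'W$.

**The map.** Consider the two normalized triples
$$\big(Ox/C,\ Y,\ Ow/C\big),\qquad\big(Ox'/(\eta C'),\ Oy'/(\eta C'),\ \tilde w\big).$$
Define new values of the variables as follows, keeping all other terms at their old values.

- For the first triple, solve (A) for $\zeta_1=\langle g|y\rangle$ and (B) for $\zeta_0=y_0$.
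- For the second, solve (A) for $\zeta_1'=\langle\tilde g|w\rangle$ and (B) for $\zeta_0'=w_0$.
- For each triple, insert $x_2=\alpha y_2+sx^\circ_2$ in (C), and solve for the explicit $\alpha$ or $\alpha'$.
- Replace $\varrho$ by the point of $[0.12,0.8]$ nearest to $\varrho+\angle(y,w')-\angle(Y,W)$.

This map is continuous. We check that it preserves the domain. By (5.9),
$$\angle(Oy',f)\le\angle(y',y'^\circ)+\angle(y'^\circ,y^\circ)+\angle(y^\circ,y)+\angle(Y,f)\le0.113.$$
Both normalized triples have $1\le|y|\le1.003$, and they obey the following bounds.

| triple | $\lvert y_0\rvert\le$ | $\lvert\langle g\vert y\rangle\rvert\le$ | $\lvert y_2\rvert\ge$ | $\lvert w_0\rvert\le$ | $\lvert w\rvert\le$ | $s\lvert x^\circ\rvert\le$ | $\lvert\langle g\vert x\rangle\rvert\le$ | $\lvert x\rvert\le$ |
|---|---|---|---|---|---|---|---|---|
| first | 0.035 | 0.018 | 0.76 | 0.0171 | 0.0171 | 0.0061 | 0.0072 | 0.067 |
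| second | 0.114 | 0.114 | 0.70 | 0.27 | 0.30 | 0.049 | 0.095 | 0.46 |

Since $\rho$ is imaginary, $|1-\rho^3|=|1+\rho^3|\ge1$. Also $\sqrt2\varrho N\le1.45$, and the bracket in (B) is at most $1.19(|y|+|w|)$. The new values therefore satisfy
$$\begin{aligned}
|\zeta_1|&\le0.0171+0.0003, & |\zeta_1'|&\le0.114+0.002,\\
|\zeta_0|&\le0.0171+0.0105+0.0037, & |\zeta_0'|&\le0.114+0.138+0.005,\\
|\alpha|&\le(0.032+0.0061)/0.76, & |\alpha'|&\le(0.221+0.049)/0.70.
\end{aligned}$$
All of these lie in the domain, so there is a fixed point.

**The fixed point.** By (5.10), $\angle(Y,W)<0.35$ at $\varrho=0.12$, and $\angle(Y,W)>1.24$ at $\varrho=0.8$. But $0.379\le\angle(y,w')\le1.201$. So $\varrho$ is not an endpoint, and the two angles agree.

At the fixed point both normalized triples solve (A)–(C). Adding the solution $(0,0,\tilde f/\eta)$ to the second gives $O(x',y',w')/(\eta C')$. ∎

### 5.4 Brane positions on the spectator torus

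It remains to produce the weights in (5.5) and (5.8). By (3.5) we need
$$\begin{aligned}G(p_c,\phi_a)&=r'G(p_a+p_c,0), & G(p_a-p_c,0)&=G(p_a+p_c,0)/\Lambda',\\ G(0,\phi_+)&=r\,G(p_a,\phi_c), & G(0,\phi_-)&=r\Lambda\,G(p_a,\phi_c),\end{aligned} \tag{5.11}$$
where $\phi_\pm=\phi_a\pm\phi_c$. From (3.6) and (5.7), $\frac1{25}\le r'\le\frac34$ and $0<r\le r\Lambda<2\times10^{-6}$.

The series for $G$ gives, for $0\le p\le\frac12$ and all $\phi$,
$$\big|G(p,\phi)-e^{-17\pi(1/2-p)^2}\big|<10^{-5},\qquad G(0,\tfrac12)\ge2e^{-17\pi/4}>3\times10^{-6}. \tag{5.12}$$
So $G<0.036$ for $p\le\frac14$, and $0.035<G<1.001$ for $p\ge\frac14$. Poisson summation and Jacobi's product formula give
$$G(p,0)\propto\sin\pi p\,\prod_{n\ge1}\big(1-2e^{-2\pi n/17}\cos2\pi p+e^{-4\pi n/17}\big),$$
which increases strictly from $0$ on $[0,\frac12]$.

For $u_+\in[\frac14,\frac12]$, let $u_-\in(0,u_+)$ be the unique solution of $G(u_-,0)=G(u_+,0)/\Lambda'$. Set
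$$p_a=\tfrac12(1-u_++u_-),\qquad p_c=\tfrac12(1-u_+-u_-).$$
Then $G(p_a\pm p_c,0)=G(u_\pm,0)$, so the second equation of (5.11) holds. Also $\frac14<p_a<\frac12$.

For the other three equations, consider left side minus right side on the box $(u_+,\phi_+,\phi_-)\in[\frac14,\frac12]\times[0,\frac12]^2$.

- At $u_+=\frac14$ we have $p_c>\frac14$, and the first difference exceeds $0.035-\frac34(0.036)>0$.
- At $u_+=\frac12$ we have $p_c<\frac14$, and it is below $0.036-0.999/25<0$.
- Each of the last two is negative at $\phi_\pm=0$, where $G$ vanishes. It is positive at $\phi_\pm=\frac12$, by (5.12).

The Poincaré-Miranda theorem gives a common zero. As $p_a,p_c\neq0$, both $a$ and $c$ are split, as Pati-Salam breaking requires.

Finally, Lemmas 1 and 5 let us choose $v^u$ and $v^d$ so that $h|\omega^u_+|Z(v^u)$ has columns $O(x,y,w)$ and $h|\omega^e_+|Z(v^d)$ has columns $O(x',y',w')$. By (5.5), (5.8) and (5.11), the four matrices (3.4) are those of Lemma 4, conjugated by $O$. This proves Theorem 3. ∎

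### 5.5 Prediction for the Dirac-neutrino masses

Take any configuration with $b$ moved along $\mathbb T_F$ and the other visible stacks along $\mathbb T_S$. Equation (3.4) gives $H_\nu=r^2H_u\pm kk^\dagger$ with $r=|\omega_+^\nu/\omega_+^u|$.

For the upper sign, interlacing gives $m_1\le rm_c$ and $m_3\ge rm_t$. For the lower sign, it gives $m_1\le rm_u$ and $m_3\ge rm_c$. Hence, for all VEVs and Kähler moduli,
$$\frac{m_1}{m_3}\le\max\Big(\frac{m_c}{m_t},\frac{m_u}{m_c}\Big). \tag{5.13}$$

Take the quark ratios of [7] and the best-fit splittings of [12], and neglect the running of $m_1/m_3$. Then
$$m_1\le0.21\ \text{meV},\qquad\sum_jm_j\simeq59\ \text{meV (normal)},\quad100\ \text{meV (inverted)}.$$
The value for normal ordering lies below the $\Lambda$CDM limit of $64$ meV [14]. The twelve-Higgs fit of [7] gives $67$ meV, which lies above it. The bound (5.13) concerns this family of configurations, not the whole moduli space.

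## 6 Models with 8 Higgs from the $\mathcal N=2$ sector

The sum over images also changes which models have rank three. Models 1, 3 and 11 were discarded in [7]. Their wrapping numbers give $(|I_{ab}|,|I_{ca}|,|I_{bc}|)=(3,1,4)$ on a torus $\mathbb T_L$, $(1,3,2)$ on a torus $\mathbb T_R$, and $(1,1,0)$ on the third.

The torus formula reads $M=\Theta_L\,v\,\Theta_R^T$. Here $v$ is a $4\times2$ matrix of VEVs, and
$$(\Theta_L)_{ik}=\vartheta[\tfrac i3+\tfrac k4,0](\kappa_L),\qquad(\Theta_R)_{jk}=T_{2j+3k}.$$
So on the torus the rank is at most two.

**Proposition 6.** *On the orbifold, Models 1, 3, 11 and their duals admit three-point mass matrices of rank three.*

*Proof.* Move $b$ along $\mathbb T_R$, with the moduli of Lemma 1. Regard $a$ and $c$ as moved along $\mathbb T_R$ by zero. By (P2), we may take the right-handed families in $c_+a_+$, the two even left-handed families in $a_+b_+$, and the odd one in $a_+b_-$.

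The torus coupling is $\iota_R$-invariant, so the Higgs states that couple to these fields survive the projection. The even rows of $M$ are thus those of $\Theta_Lv\,\Theta_R(z_b)^T$. The odd row is that of $\Theta_Lv'\,\Theta_R(-z_b)^T$. The VEVs $v$ and $v'$ come from $b_+c_+$ and $b_-c_+$, and are independent.

For large $\kappa_L$, the three rows of $\Theta_L$ are dominated by entries in distinct columns, so $\Theta_L$ has rank three. By Lemma 1, the even rows of $M$ are then arbitrary vectors in the plane $u_2=\rho u_1+\chi u_0$. The odd row is arbitrary in the plane $u_1=\rho u_2+\chi u_0$. These planes differ because $\rho^2\ne1$, so the three rows can be independent. For the dual models, exchange $b$ and $c$. ∎

## 7 Conclusion

We have included the orbifold images of displaced branes in the three-point Yukawa couplings. The table compares the outcome with the earlier survey.

| Models | Ref. [7] | This work (three-point couplings only) |
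|---|---|---|
| 13 | masses, partly approximate; no mixings | no Yukawa couplings |
| 14 | approximate down masses and CKM; no Dirac masses or PMNS | all 19 observables exact |
| 15, 16 and duals | approximate CKM; no Dirac masses or PMNS | all 19 observables exact |
| 1, 3, 11 and duals | discarded | rank three; no fit attempted |

A complete fit with Dirac neutrinos therefore needs only six Higgs pairs, and it is available in the model with unified gauge couplings. The ratio $m_3/m_t$ is not an extra constant. It is small because the neutrino triangle lies near a zero of the spectator theta function, while $|\omega^u_\pm|>0.035$ however light the neutrinos are.

The result shows that a fit exists, and does not explain why the moduli take these values. As in [3,7], the moduli and the Higgs VEVs are free parameters. The overall sizes of $v^u$ and $v^d$ set $m_t$ and $m_b$. We have not computed the prefactor $h$, so the absolute size of the top Yukawa coupling is not tested. Majorana masses are assumed absent. Stabilizing the moduli and the light Higgs directions at the required values remains open.
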